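\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\Maj}{{\mathfrak M}}
\newcommand{\Min}{{\mathfrak m}}
\newcommand{\Sing}{{\mathfrak S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cyclic $2$-class groups: a short proof]{Cyclic $2$-class groups of prescribed order:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dominguez, Miller and Wong that every cyclic group of order $2^k$, $k\ge1$, is the $2$-class group of infinitely many complex quadratic fields. It uses only Gauss's formula for the $2$-rank, the Siegel--Walfisz theorem and Weyl's inequality.
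\end{abstract}

\maketitle

\section{Introduction}

By Gauss's genus theory, a complex quadratic field whose discriminant has $t$ prime divisors has a class group of $2$-rank $t-1$ (see \cite[Prop.~3.11 and Thm.~7.7]{cox}). When $t=2$ the $2$-class group is therefore cyclic, but its order is harder to control. Byeon and Lee \cite{BL} showed that this order can be made divisible by any power of $2$. Dominguez, Miller and Wong \cite{DMW}, answering a question of Hajir, showed that it can be prescribed exactly. The purpose of this note is to give a simpler proof of their result.

\begin{thm}\label{thm:main}
Let $k$ be a positive integer. Then infinitely many complex quadratic fields have a class group whose Sylow $2$-subgroup is cyclic of order $2^k$.
\end{thm}

We use the same fields as \cite{DMW}, namely $\Q(\sqrt{-p_1p_2})$ with $p_1,p_2$ prime and
\begin{equation}\label{eq:goal}
p_1+p_2=4(2n^2)^{2^{k-1}},\qquad p_1\equiv5\pmod 8 .
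\end{equation}
The main task is to solve \eqref{eq:goal}. In \cite{DMW} this is done by inserting congruence conditions into Perelli's proof \cite{perelli} of a mean square estimate for Goldbach's problem over polynomial values in short intervals. Lopez \cite{lopez} carried this out for general congruence conditions. On the major arcs that route requires evaluating restricted Ramanujan sums and bounding the tail of a singular series on average. On the minor arcs it requires, besides Weyl's inequality, Gallagher's lemma, the explicit formula and a further study of the zeros of Dirichlet $L$-functions.

Three observations let us omit these steps. First, we only need some $n$ to work, so we sum over $X<n\le 2X$ and give $n$ an exponential sum of its own. Weyl's inequality and Parseval's identity then dispose of the minor arcs, with no information about primes. Second, we impose a congruence on $p_1$ alone. The unrestricted sum over $p_2$ removes all denominators that are not squarefree, and at the others the congruence just contributes a factor $1/4$. Third, every truncation of the singular series is at least $1/3$, so there is no tail to estimate. The algebra also becomes shorter, as it needs neither Hilbert symbols nor Hasse's criterion for square classes.

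We treat the class group in \S\ref{sec:cyclic} and solve \eqref{eq:goal} in \S\ref{sec:circle}.

\begin{remark}
The individual techniques are classical. The ideal in \S\ref{sec:cyclic} is that of \cite{DMW}, whose construction goes back to Ankeny and Chowla \cite{AC}. The major arc calculation follows the pattern of \cite[Ch.~3]{vaughan}. Forming an exponential sum over polynomial values is a standard device; compare Br\"udern, Kawada and Wooley \cite{BKW}, who obtain much finer results on Goldbach numbers in polynomial sequences. Balog and Ono \cite{BO} had earlier applied the circle method to class groups. We do not recover the short interval estimates of \cite{DMW,lopez}, which Theorem \ref{thm:main} does not need.
\end{remark}

\section{Cyclic $2$-class groups of given order}\label{sec:cyclic}

\begin{lem}\label{lem:class}
Let $m=2^{k-1}$ and $w=2n^2$, where $k,n\ge1$. Suppose that $p_1,p_2$ are primes with $p_1+p_2=4w^m$ and $p_1\equiv5\pmod8$. Then the $2$-class group of $K=\Q(\sqrt{-p_1p_2})$ is cyclic of order $2^k$.
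\end{lem}

\begin{proof}
We have $p_2\equiv3\pmod 8$. Hence $p_1\ne p_2$, $p_1\nmid w$, and $K$ has discriminant $-p_1p_2$. By genus theory the $2$-class group is cyclic, so any non-square in it is a generator. It thus suffices to find an ideal class of order $2m=2^k$ that is not a square. Denote conjugation by a dash, and recall that the norm of an integer of $K$ has the form $(x^2+p_1p_2y^2)/4$ with $x,y\in\Z$.

Let $\p$ be the prime ideal with $\p^2=(p_1)$. If $\p$ were principal, then $4p_1=x^2+p_1p_2y^2$. Writing $x=p_1u$, we would get $4=p_1u^2+p_2y^2$, which is impossible as $p_1\ge5$ and $p_2$ is an odd prime. So the class $[\p]$ has order $2$.

The algebraic integer $\gamma=(p_1+\sqrt{-p_1p_2})/2$ satisfies
\[
\gamma+\gamma'=p_1,\qquad \gamma\gamma'=p_1w^m .
\]
Hence $(\gamma)=\p I$ for an integral ideal $I$ with $II'=(w)^m$. A common prime factor of $I$ and $I'$ would divide both $w$ and $\gamma+\gamma'=p_1$, so $I$ and $I'$ are coprime. Therefore $I=J^m$ for an ideal $J$ of norm $w$. Now $[J]^m=[\p]^{-1}$ has order $2$ and $m$ is a power of $2$, so $[J]$ has order exactly $2m$.

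If $[J]$ were a square, then $J\mathfrak b^2$ would be principal for some integral ideal $\mathfrak b$ prime to $\p$. Taking norms would give
\[
8n^2\,\mathrm{Norm}(\mathfrak b)^2=x^2+p_1p_2y^2\equiv x^2\pmod{p_1}.
\]
The left side is prime to $p_1$, so $2$ would be a square modulo $p_1$. This contradicts $p_1\equiv5\pmod 8$.
\end{proof}

\section{The Circle Method}\label{sec:circle}

The following result supplies the primes for Lemma \ref{lem:class}.

\begin{thm}\label{thm:circle}
Fix an integer $d\ge2$ and an even integer $\kappa>0$. For every sufficiently large integer $X$, there are an integer $n$ with $X<n\le2X$ and primes $p_1,p_2$ such that
\[
p_1+p_2=\kappa n^d,\qquad p_1\equiv5\pmod8 .
\]
\end{thm}

To deduce Theorem \ref{thm:main}, take $m=2^{k-1}$, $d=2m$ and $\kappa=2^{m+2}$, so that $\kappa n^d=4(2n^2)^m$. By Lemma \ref{lem:class}, the $2$-class group of $\Q(\sqrt{-p_1p_2})$ is cyclic of order $2^k$. The discriminant has absolute value $p_1p_2\ge p_1+p_2>X$, so letting $X\to\infty$ gives infinitely many fields.

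\subsection{Preliminaries}

Write $e(x)=e^{2\pi ix}$, and let $\|x\|$ be the distance from $x$ to the nearest integer. The letter $p$ denotes a prime. We quote two standard results.

\medskip\noindent
\emph{The Siegel--Walfisz theorem} \cite[Cor.~5.29]{IK}. For each $A>0$, uniformly for $t\ge2$, $q\ge1$ and $(b,q)=1$,
\[
\sum_{p\le t,\ p\equiv b\ (q)}\log p=\frac{t}{\phi(q)}+O_A\Bigl(\frac{t}{(\log t)^{A}}\Bigr).
\]

\medskip\noindent
\emph{Weyl's inequality}, in the form of \cite[Lemma~4.4]{GT}. There is a constant $C=C(d)>0$ with the following property. Let $G$ be a real polynomial of degree $d$ with leading coefficient $\theta$, and let $0<\delta<1/2$. If $|\sum_{n=1}^Xe(G(n))|\ge\delta X$, then $\|r\theta\|\le\delta^{-C}X^{-d}$ for some integer $r$ with $1\le r\le\delta^{-C}$.

\medskip
From now on $X$ is large, and implied constants may depend on $d$ and $\kappa$. Put
\[
N=\kappa(2X)^d,\qquad L=\log N,\qquad P=L^{3C+1},
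\]
and define
\begin{align*}
f(\alpha)&=\sum_{p\le N}(\log p)e(p\alpha), &
g(\alpha)&=\sum_{p\le N,\ p\equiv5\ (8)}(\log p)e(p\alpha),\\
v(\alpha)&=\sum_{u=1}^Ne(u\alpha), &
W(\alpha)&=\sum_{X<n\le2X}e(-\kappa n^d\alpha).
\end{align*}
The major arcs are the sets $\{\alpha\in\R/\Z:\|\alpha-a/q\|\le P/N\}$ with $1\le a\le q\le P$ and $(a,q)=1$. They are disjoint, because their centers are at least $P^{-2}$ apart. Let $\Maj$ be their union and $\Min$ its complement. Then $\Maj$ has measure at most $2P^3/N$.

\subsection{The Truncated Singular Series}

Ramanujan's sum $c_q(h)=\sum_{a\bmod q,\ (a,q)=1}e(-ah/q)$ is multiplicative in $q$. For a prime $p$, it equals $p-1$ if $p\mid h$ and $-1$ otherwise. Set
\[
\Sing(h)=\sum_{q\le P}\frac{\mu(q)^2}{\phi(q)^2}\,c_q(h).
\]

\begin{lem}\label{lem:series}
For every even $h>0$ we have $\Sing(h)\ge1/3$.
\end{lem}

\begin{proof}
Write each squarefree $q$ as $rs$ with $r\mid h$ and $(s,h)=1$. Then $c_q(h)=\phi(r)\mu(s)$, and so
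\[
\Sing(h)=\sum_{\substack{r\le P\\ r\mid h}}\frac{\mu(r)^2}{\phi(r)}\sum_{\substack{s\le P/r\\ (s,h)=1}}\frac{\mu(s)}{\phi(s)^2}.
\]
Each inner sum contains the term $s=1$ and involves only odd $s$. It is therefore at least
\[
2-\prod_{p>2}\Bigl(1+\frac1{(p-1)^2}\Bigr)\ \ge\ 2-\exp\Bigl(\sum_{j\ge1}\frac1{4j^2}\Bigr)\ =\ 2-e^{\pi^2/24}\ >\ \frac13 .
\]
Thus every $r$ contributes a nonnegative amount, and $r=1$ contributes at least $1/3$.
\end{proof}

\subsection{The Major Arcs}

\begin{lem}\label{lem:approx}
If $\alpha=a/q+\beta$ with $q\le P$, $(a,q)=1$ and $|\beta|\le P/N$, then
\[
f(\alpha)g(\alpha)=\frac{\mu(q)^2}{4\phi(q)^2}\,v(\beta)^2+O(N^2P^{-4}).
\]
\end{lem}

\begin{proof}
Choose $A$ so that $L^A=P^6$. For all $t\le N$, the error in the Siegel--Walfisz theorem is then $O(NP^{-6})$. Sort the primes $p\nmid q$ into the reduced classes $b$ modulo $q$, and use $\sum_b e(ab/q)=\mu(q)$. As the primes dividing $q$ contribute $O(\log q)$, we get
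\[
\sum_{p\le t}(\log p)e(ap/q)=\frac{\mu(q)}{\phi(q)}\,t+O(NP^{-5})\qquad(1\le t\le N).
\]
Partial summation against $e(\beta t)$ multiplies the error by $O(1+N|\beta|)=O(P)$, so
\begin{equation}\label{eq:f}
f(\alpha)=\frac{\mu(q)}{\phi(q)}\,v(\beta)+O(NP^{-4}).
\end{equation}
If $q$ is not squarefree, the lemma follows from \eqref{eq:f} and $|g(\alpha)|\le f(0)\ll N$.

If $q$ is squarefree and $(b,q)=1$, the conditions $p\equiv b\pmod q$ and $p\equiv5\pmod8$ define one reduced class modulo $\operatorname{lcm}(8,q)$, and $\phi(\operatorname{lcm}(8,q))=4\phi(q)$. The same calculation now gives
\[
g(\alpha)=\frac{\mu(q)}{4\phi(q)}\,v(\beta)+O(NP^{-4}).
\]
Multiply this by \eqref{eq:f} and use $|v(\beta)|\le N$.
\end{proof}

\begin{lem}\label{lem:major}
For every even $h$ with $2^{-d}N\le h\le N$,
\[
\operatorname{Re}\int_{\Maj}f(\alpha)g(\alpha)e(-h\alpha)\,d\alpha\ \ge\ \frac h{25}.
\]
\end{lem}

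\begin{proof}
By Lemma \ref{lem:approx} and the bound for the measure of $\Maj$, the integral equals
\[
\frac14\,\Sing(h)\int_{-P/N}^{P/N}v(\beta)^2e(-h\beta)\,d\beta+O(N/P).
\]
The integral over $\beta$ is real by symmetry. Extending it to $[-1/2,1/2]$ changes it by $O(N/P)$, because $|v(\beta)|\le1/(2|\beta|)$ there. The extended integral counts the solutions of $u_1+u_2=h$ with $1\le u_1,u_2\le N$, so it equals $h-1$. Hence the integral over $\beta$ is at least $h/2$ for large $X$. By Lemma \ref{lem:series} the main term is at least $h/24$, while the error is $o(h)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:circle}}

By orthogonality,
\[
T:=\sum_{X<n\le2X}\ \sum_{\substack{p_1+p_2=\kappa n^d\\ p_1\equiv5\ (8)}}\log p_1\log p_2
=\int_{\R/\Z}f(\alpha)g(\alpha)W(\alpha)\,d\alpha .
\]
We must show that $T>0$. Lemma \ref{lem:major} applies to each of the $X$ numbers $h=\kappa n^d$, so the real part of the integral over $\Maj$ is at least $2^{-d}XN/25$.

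Suppose that $|W(\alpha)|\ge XL^{-3}$. Apply Weyl's inequality with $G(n)=-\kappa\alpha(X+n)^d$ and $\delta=L^{-3}$. It gives a positive integer $r\le L^{3C}$ such that, for large $X$,
\[
\|r\kappa\alpha\|\le L^{3C}X^{-d}=\kappa2^dL^{3C}/N\le P/N,\qquad r\kappa\le P .
\]
So $\alpha$ is within $P/N$ of a fraction with denominator at most $P$, that is, $\alpha\in\Maj$. Consequently $|W|<XL^{-3}$ on $\Min$. By Parseval's identity, $\|f\|_2^2$ and $\|g\|_2^2$ are at most $NL^2$, and the Cauchy--Schwarz inequality yields
\[
\int_{\Min}|f(\alpha)g(\alpha)W(\alpha)|\,d\alpha\ \le\ XL^{-3}\,\|f\|_2\|g\|_2\ \le\ XN/L .
\]
Therefore
\begin{equation}\label{eq:T}
T\ \ge\ XN\Bigl(\frac{2^{-d}}{25}-\frac1L\Bigr)\ >\ 0
\end{equation}
for all large $X$. This proves Theorem \ref{thm:circle}, and with it Theorem \ref{thm:main}. \qed

\begin{remark}
The proof also counts the fields. By \eqref{eq:T}, there are $\gg XN/L^2$ solutions of \eqref{eq:goal} with $p_1p_2\le N^2$, and different solutions give different fields. Given a large $Y$, take $X$ maximal with $N^2\le Y$. Then $\gg_k Y^{1/2+1/2^{k+1}}(\log Y)^{-2}$ complex quadratic fields with discriminant at least $-Y$ have cyclic $2$-class group of order $2^k$. This recovers the bound noted by Lopez \cite[\S3.1]{lopez} for $k>1$.
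\end{remark}

\end{document}
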